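\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[authoryear,round]{natbib}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\ky}{k_{\mathcal{Y}}}
\newcommand{\M}{\mathrm{MMD}}
\newcommand{\HS}{\mathrm{HSIC}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{Kernel-based ANOVA decompositions by expanding a product --\\ A short proof for MMD and HSIC sensitivity indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sensitivity indices built on the maximum mean discrepancy (MMD) and on the Hilbert-Schmidt independence criterion (HSIC) split into main effects and interactions, as the variance does. Da Veiga (2021) established this with Mercer's theorem and orthogonal decompositions of functions. We obtain both decompositions by multiplying out a product with one factor per input. The same calculation shows that the terms add up and writes each of them as a squared norm or a mean squared norm, so that the normalized indices are true proportions. No eigenfunction, density, projection or earlier ANOVA theorem is used. The results therefore hold for all measurable kernels with an integrable diagonal, and the HSIC decomposition requires neither independent inputs nor zero-mean kernels.
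\end{abstract}

\section{Introduction}

Sobol' indices \citep{sob93} owe their interpretation to the ANOVA decomposition \citep{hoe48}, which divides the variance of a model output among the groups of independent inputs. \citet[Theorems 3 and 4]{sdv21} extended this property to two kernel-based measures of influence, one derived from the MMD and the other from HSIC. Such a decomposition has two parts: the terms add up to the total, and each term is nonnegative. The first part is the one displayed in those theorems. The second comes out of their proofs, and it is what allows the indices to be read as percentages. We prove both.

The original proofs expand the output kernel by Mercer's theorem, which calls for a continuous kernel on a compact space. For the MMD, the classical ANOVA theorem is then applied to every eigenfunction. For HSIC, the inputs and the output are assumed to have a joint density, and the projection theorem of \citet{kuo10} is applied to an infinite family of auxiliary functions. Later, \citet{ili23} observed that the MMD summation formula is an instance of M\"obius inversion. Their argument applies to any set function, and for that reason cannot determine the sign of the terms. When the feature space is separable, the sign can be recovered by applying the Hilbert-valued Hoeffding decomposition \citep{gam14} to the feature map of the output, but this again rests on an ANOVA theorem. On the HSIC side, \citet{lar26} use cross-covariance operators on tensor product spaces to prove, for dependent inputs and augmented Gaussian kernels, that the criterion increases with the group of inputs. \citet{zho26} combine such operators with M\"obius inversion to decompose over inputs and outputs together.

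Our proof rests on two observations. The MMD index is the integral of a fixed kernel against a product of $d$ measures, and HSIC is the integral of a product of $d$ kernels against a fixed measure. In both cases the alternating sum that defines an interaction is a product that has been multiplied out. Its factored form is visibly nonnegative: for the MMD, because a second moment minus a squared mean is a variance, and for HSIC, because a product of kernels is a kernel. We do not claim to shorten the M\"obius proof of the summation formula taken alone, which is one line long (Section \ref{sec:gsa}). What we simplify is the proof of the whole decomposition, signs included.

The ingredients have a long history. Expanding a product over the coordinates underlies the classical ANOVA calculus \citep{efr81,kuo10} and the construction of ANOVA kernels \citep{wah95,dur13}. The measures we integrate against are the laws of pick-freeze pairs, whose linear combinations were studied by \citet{owe13}. Our MMD terms are the traces of the diagonal terms in the ANOVA decomposition of kernels of \citet{gin14}, and kernel norms of signed interaction measures appear in \citet{sej13}. For independent inputs and zero-mean kernels, our expression for the HSIC terms also follows from the simplified form of HSIC in \citet[Section 4.1]{sdv21}, and we claim no priority for it; see \citet{sar23} for a feature-space study of these indices.

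Section \ref{sec:gsa} fixes the notation and records the two expansions we need. Section \ref{sec:kernel} states the decompositions and their consequences. The proofs are in Appendix \ref{sec:proofs}.

\section{Global sensitivity analysis}\label{sec:gsa}

Let $D=\{1,\ldots,d\}$. The input $X_l$ has law $\rP_l$ on a measurable space $\cX_l$, the vector $\bX=(X_1,\ldots,X_d)$ takes its values in $\cX=\cX_1\times\cdots\times\cX_d$, and $\bX_B=(X_l)_{l\in B}$ for $B\subseteq D$. The output $Y$ takes its values in a measurable space $\cY$. Primes denote independent copies.

If a number $v(B)$ measures the influence of $\bX_B$ on $Y$, the effect specific to a group $A$ is defined by
\begin{equation}\label{eq:effect}
v_A=\sum_{B\subseteq A}(-1)^{|A|-|B|}\,v(B).
\end{equation}
The equality $\sum_{A\subseteq D}v_A=v(D)$ holds for every $v$, since $v(B)$ appears on the left with coefficient $(1-1)^{d-|B|}$. This is the argument of \citet{ili23}. We will instead use the distributive law, in the two forms
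\begin{align}
\prod_{l\in A}(b_l-a_l)\prod_{l\notin A}a_l&=\sum_{B\subseteq A}(-1)^{|A|-|B|}\prod_{l\in B}b_l\prod_{l\notin B}a_l,\label{eq:down}\\
\prod_{l\in B}b_l\prod_{l\notin B}a_l&=\sum_{A\subseteq B}\ \prod_{l\in A}(b_l-a_l)\prod_{l\notin A}a_l.\label{eq:up}
\end{align}
The second comes from writing $b_l=a_l+(b_l-a_l)$. Both are valid for products of functions and for tensor products of finite signed measures, each factor being kept in its own coordinate.

\section{Kernel-based sensitivity analysis}\label{sec:kernel}

\subsection{RKHS embedding of signed measures}

By a \emph{kernel} we mean a real, jointly measurable, symmetric and positive semidefinite function $k(z,z')$. We take two standard facts from \citet{aro50}. First, $k$ has a reproducing kernel Hilbert space (RKHS) $\HH$, in which the functions $k(z,\cdot)$ span a dense subspace and $\langle g,k(z,\cdot)\rangle=g(z)$ for all $g\in\HH$. Second, a product of kernels is a kernel. The next lemma is the usual construction of the mean embedding \citep{gre12,sej13}; its proof is recalled in Appendix \ref{sec:prooflemma}.

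\begin{lemma}[Mean embedding]\label{lem:embed}
Let $\nu$ be a finite signed measure such that $\int\sqrt{k(z,z)}\,d|\nu|(z)<\infty$. There is a unique $\mu_\nu\in\HH$ with $\langle\mu_\nu,g\rangle=\int g\,d\nu$ for all $g\in\HH$, and
\[
\|\nu\|_k^2:=\int k\,d(\nu\otimes\nu)=\|\mu_\nu\|^2\geq0 .
\]
\end{lemma}

Fix a kernel $\ky$ on $\cY$. For laws $\rP,\rQ$ on $\cY$, and for a random variable $U$ whose space carries a kernel $\kappa$, the MMD \citep{gre12} and HSIC \citep{gre05} are given by
\[
\M^2(\rP,\rQ)=\|\rP-\rQ\|_{\ky}^2,\qquad
\HS_\kappa(U,Y)=\|\rP_{UY}-\rP_U\otimes\rP_Y\|^2_{\kappa\otimes\ky},
\]
where $\kappa\otimes\ky$ is the kernel $\kappa(u,u')\ky(y,y')$.

\subsection{Kernel-based ANOVA decomposition}

\subsubsection{MMD-based indices}

\begin{assumption}\label{as:mmd}
The inputs are independent, $Y=\eta(\bX)$ with $\eta$ measurable, and $\EE\,\ky(Y,Y)<\infty$.
\end{assumption}

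The moment condition is the case of the empty group in Assumption 1 of \citet{sdv21}. Let $\mu$ be the embedding of $\rP_Y$, and consider on $\cX$ the centered kernel
\[
K(\bx,\bx')=\big\langle \ky(\eta(\bx),\cdot)-\mu,\ \ky(\eta(\bx'),\cdot)-\mu\big\rangle .
\]
With each $\bx\in\cX$ we associate the measures
\[
\pi_B^{\bx}=\bigotimes_{l\in B}\delta_{x_l}\bigotimes_{l\notin B}\rP_l,\qquad
\nu_A^{\bx}=\bigotimes_{l\in A}(\delta_{x_l}-\rP_l)\bigotimes_{l\notin A}\rP_l .
\]
By independence, the conditional law $\rP_{Y|\bX_B}$ is the image of $\pi_B^{\bX}$ under $\eta$.

\begin{theorem}[MMD decomposition]\label{th:mmd}
Under Assumption \ref{as:mmd}, for all $A,B\subseteq D$,
\begin{gather}
\M_A^2:=\sum_{C\subseteq A}(-1)^{|A|-|C|}\,\EE\,\M^2(\rP_Y,\rP_{Y|\bX_C})=\EE\,\|\nu_A^{\bX}\|_K^2\geq0,\label{eq:mmd1}\\
\EE\,\M^2(\rP_Y,\rP_{Y|\bX_B})=\sum_{A\subseteq B}\M_A^2 .\label{eq:mmd2}
\end{gather}
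In particular, $\M^2_{\mathrm{tot}}:=\EE\,\ky(Y,Y)-\EE\,\ky(Y,Y')$ is equal to $\sum_{A\subseteq D}\M_A^2$.
\end{theorem}

See Appendix \ref{sec:proofmmd} for the proof. With $\ky(y,y')=yy'$, the theorem is the classical decomposition of the variance, which is thus recovered and not assumed.

\begin{remark}
The sign depends on independence. If $d=2$ and $X_1=X_2=Y$, every nonempty group determines $Y$, and the alternating sum for $A=\{1,2\}$ equals $-\M^2_{\mathrm{tot}}$. The summation formula still holds in this example.
\end{remark}

\subsubsection{HSIC-based indices}

Let $k_l$ be a kernel on $\cX_l$ for each $l$, and set
\[
k_B(\bx,\bx')=\prod_{l\in B}\big(1+k_l(x_l,x_l')\big),\qquad
\kappa_A(\bx,\bx')=\prod_{l\in A}k_l(x_l,x_l').
\]
Empty products are equal to $1$. As in \citet{sdv21}, $\HS(\bX_B,Y)$ stands for $\HS_{k_B}(\bX_B,Y)$.

\begin{assumption}\label{as:hsic}
$\EE\,k_D(\bX,\bX)<\infty$ and $\EE\,\ky(Y,Y)<\infty$.
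\end{assumption}

These conditions are part of Assumption 2 of \citet{sdv21}. The joint law of $(\bX,Y)$ is otherwise arbitrary.

\begin{theorem}[HSIC decomposition]\label{th:hsic}
Under Assumption \ref{as:hsic}, for all $A,B\subseteq D$,
\begin{gather}
\HS_A:=\sum_{C\subseteq A}(-1)^{|A|-|C|}\,\HS(\bX_C,Y)=\HS_{\kappa_A}(\bX_A,Y)\geq0,\label{eq:hsic1}\\
\HS(\bX_B,Y)=\sum_{A\subseteq B}\HS_A .\label{eq:hsic2}
\end{gather}
In particular, $\HS(\bX,Y)=\sum_{A\subseteq D}\HS_A$.
\end{theorem}

See Appendix \ref{sec:proofhsic} for the proof.

\begin{remark}
The original theorem also assumes $\int k_l(x,t)\,d\rP_l(t)=0$ for all $x$, that is, $\|\rP_l\|_{k_l}=0$. This condition still matters for interpretation. If $X_l$ is independent of $(\bX_{D\setminus\{l\}},Y)$, then $\rP_l$ factors out of $\rP_{\bX Y}-\rP_{\bX}\otimes\rP_Y$, and \eqref{eq:hsic1} gives
\[
\HS_A=\|\rP_l\|_{k_l}^2\,\HS_{A\setminus\{l\}}\qquad\text{whenever } l\in A .
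\]
The zero-mean condition thus ensures that such an input receives no share.
\end{remark}

\subsection{Normalized indices and Shapley effects}

\begin{corollary}\label{cor:indices}
Let $v(B)=\EE\,\M^2(\rP_Y,\rP_{Y|\bX_B})$ under Assumption \ref{as:mmd}, or $v(B)=\HS(\bX_B,Y)$ under Assumption \ref{as:hsic}. Suppose that $v(D)>0$, and put $S_A=v_A/v(D)$ with $v_A$ as in \eqref{eq:effect}. Then the $S_A$ lie in $[0,1]$ and add up to $1$, the total indices satisfy
\[
\sum_{C:\,C\cap A\neq\emptyset}S_C=1-\frac{v(D\setminus A)}{v(D)},
\]
and $v$ is nondecreasing for inclusion.
\end{corollary}

Each assertion is read off from $v(B)=\sum_{A\subseteq B}v_A$ and $v_A\geq0$. For HSIC, the last one contains the monotonicity theorem of \citet[Section 3.2]{lar26}. It also shows that the HSIC-Shapley effects of \citet{sdv21}, which are averages of the increments $\big(v(B\cup\{l\})-v(B)\big)/v(D)$, are nonnegative whatever the dependence between the inputs.

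\section{Conclusion}

Both kernel-based ANOVA decompositions follow from the distributive law and the nonnegativity of a squared norm. This removes Mercer's theorem from the two results, an extension asked for in the conclusion of \citet{sdv21}. The two proofs differ only in the factors that are expanded: the independent and diagonal couplings of each input for the MMD, and the kernels $1$ and $1+k_l$ for HSIC.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:embed}}\label{sec:prooflemma}

\begin{proof}
Every $g\in\HH$ satisfies $|g(z)|\leq\|g\|\sqrt{k(z,z)}$. It is measurable, being the pointwise limit of a sequence of linear combinations of the $k(z,\cdot)$. Hence $g\mapsto\int g\,d\nu$ is a bounded linear form, and the Riesz theorem provides $\mu_\nu$. Taking $g=k(z,\cdot)$ and then $g=\mu_\nu$ gives $\mu_\nu(z)=\int k(z,z')\,d\nu(z')$ and $\|\mu_\nu\|^2=\int\mu_\nu\,d\nu=\int k\,d(\nu\otimes\nu)$. The last integral converges absolutely because $|k(z,z')|\leq\sqrt{k(z,z)}\sqrt{k(z',z')}$.
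\end{proof}

\subsection{Proof of Theorem \ref{th:mmd}}\label{sec:proofmmd}

\begin{proof}
With $y=\eta(\bx)$ and $y'=\eta(\bx')$, we have $K(\bx,\bx')=\ky(y,y')-\mu(y)-\mu(y')+\|\mu\|^2$. Integrating both variables against $\pi_B^{\bX}$, and writing $\mu_B$ for the embedding of $\rP_{Y|\bX_B}$, we get
\[
\|\pi_B^{\bX}\|_K^2=\|\mu_B\|^2-2\langle\mu_B,\mu\rangle+\|\mu\|^2=\M^2(\rP_Y,\rP_{Y|\bX_B}).
\]
Let $I_l=\rP_l\otimes\rP_l$ be the law of $(X_l,X_l')$, and let $J_l$ be the law of $(X_l,X_l)$. Since $\EE\,\delta_{X_l}=\rP_l$,
\[
\EE\big[\delta_{X_l}\otimes\delta_{X_l}\big]=J_l,\qquad
\EE\big[(\delta_{X_l}-\rP_l)\otimes(\delta_{X_l}-\rP_l)\big]=J_l-I_l .
\]
View $\pi_B^{\bX}\otimes\pi_B^{\bX}$ and $\nu_A^{\bX}\otimes\nu_A^{\bX}$ as product measures on $\prod_l(\cX_l\times\cX_l)$. Their $l$-th factors depend on $X_l$ only, so by independence their expectations can be taken factor by factor, as one checks on product sets. Integrating $K$ yields
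\[
\EE\,\|\pi_B^{\bX}\|_K^2=\int K\,d\Big(\bigotimes_{l\in B}J_l\bigotimes_{l\notin B}I_l\Big),\qquad
\EE\,\|\nu_A^{\bX}\|_K^2=\int K\,d\Big(\bigotimes_{l\in A}(J_l-I_l)\bigotimes_{l\notin A}I_l\Big).
\]
With $a_l=I_l$ and $b_l=J_l$, the expansions \eqref{eq:down} and \eqref{eq:up} now give \eqref{eq:mmd1} and \eqref{eq:mmd2}. For $B=D$ we have $\pi_D^{\bX}=\delta_{\bX}$, so the left side of \eqref{eq:mmd2} is $\EE\,K(\bX,\bX)=\EE\,\ky(Y,Y)-\|\mu\|^2=\M^2_{\mathrm{tot}}$.

It remains to check integrability. Each $\nu_A^{\bX}$ is a finite signed sum of the $\pi_B^{\bX}$, and $\EE\,\pi_B^{\bX}=\rP_{\bX}$. As $\ky(Y,Y)$ and $K(\bX,\bX)$ are integrable, Lemma \ref{lem:embed} applies almost surely to these measures and to $\rP_{Y|\bX_B}$. Moreover, each $\EE[\pi_B^{\bX}\otimes\pi_C^{\bX}]$ is a probability measure with both marginals equal to $\rP_{\bX}$. The bound $2|K(\bx,\bx')|\leq K(\bx,\bx)+K(\bx',\bx')$ therefore justifies the use of Fubini's theorem.
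\end{proof}

\subsection{Proof of Theorem \ref{th:hsic}}\label{sec:proofhsic}

\begin{proof}
Let $\sigma=\rP_{\bX Y}-\rP_{\bX}\otimes\rP_Y$. Its marginal in $(\bx_B,y)$ is $\rP_{\bX_BY}-\rP_{\bX_B}\otimes\rP_Y$, so
\[
\HS(\bX_B,Y)=\int (k_B\otimes\ky)\,d(\sigma\otimes\sigma),\qquad
\HS_{\kappa_A}(\bX_A,Y)=\int(\kappa_A\otimes\ky)\,d(\sigma\otimes\sigma).
\]
With $a_l=1$ and $b_l=1+k_l$, the expansions \eqref{eq:down} and \eqref{eq:up} give the equalities in \eqref{eq:hsic1} and \eqref{eq:hsic2}. Since $\kappa_A\otimes\ky$ is a product of kernels, the second integral is nonnegative by Lemma \ref{lem:embed}.

The lemma applies, and all the integrals converge absolutely, because the diagonals of $k_B$ and $\kappa_A$ are bounded by that of $k_D$, and by the Cauchy-Schwarz inequality
\[
\int\sqrt{k_D(\bx,\bx)\,\ky(y,y)}\;d|\sigma|\leq2\sqrt{\EE\,k_D(\bX,\bX)\ \EE\,\ky(Y,Y)}<\infty .\qedhere
\]
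\end{proof}

\begin{thebibliography}{99}

\bibitem[Aronszajn(1950)]{aro50}
Aronszajn, N. (1950). Theory of reproducing kernels. \emph{Trans. Amer. Math. Soc.} 68, 337--404.

\bibitem[Da Veiga(2021)]{sdv21}
Da Veiga, S. (2021). Kernel-based ANOVA decomposition and Shapley effects -- Application to global sensitivity analysis. arXiv:2101.05487.

\bibitem[Durrande et~al.(2013)]{dur13}
Durrande, N., Ginsbourger, D., Roustant, O. and Carraro, L. (2013). ANOVA kernels and RKHS of zero mean functions for model-based sensitivity analysis. \emph{J. Multivariate Anal.} 115, 57--67.

\bibitem[Efron and Stein(1981)]{efr81}
Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} 9, 586--596.

\bibitem[Gamboa et~al.(2014)]{gam14}
Gamboa, F., Janon, A., Klein, T. and Lagnoux, A. (2014). Sensitivity analysis for multidimensional and functional outputs. \emph{Electron. J. Stat.} 8, 575--603.

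\bibitem[Ginsbourger et~al.(2014)]{gin14}
Ginsbourger, D., Roustant, O., Schuhmacher, D., Durrande, N. and Lenz, N. (2014). On ANOVA decompositions of kernels and Gaussian random field paths. arXiv:1409.6008.

\bibitem[Gretton et~al.(2005)]{gre05}
Gretton, A., Bousquet, O., Smola, A. and Sch\"olkopf, B. (2005). Measuring statistical dependence with Hilbert-Schmidt norms. In \emph{Algorithmic Learning Theory}, 63--77.

\bibitem[Gretton et~al.(2012)]{gre12}
Gretton, A., Borgwardt, K., Rasch, M., Sch\"olkopf, B. and Smola, A. (2012). A kernel two-sample test. \emph{J. Mach. Learn. Res.} 13, 723--773.

\bibitem[Hoeffding(1948)]{hoe48}
Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.

\bibitem[Il Idrissi et~al.(2023)]{ili23}
Il Idrissi, M., Bousquet, N., Gamboa, F., Iooss, B. and Loubes, J.-M. (2023). On the coalitional decomposition of parameters of interest. arXiv:2301.02539.

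\bibitem[Kuo et~al.(2010)]{kuo10}
Kuo, F., Sloan, I., Wasilkowski, G. and Wo\'zniakowski, H. (2010). On decompositions of multivariate functions. \emph{Math. Comp.} 79, 953--966.

\bibitem[Larsen and Alexanderian(2026)]{lar26}
Larsen, T. and Alexanderian, A. (2026). A new kernel-based approach for the global sensitivity analysis of models with correlated inputs. arXiv:2603.00849.

\bibitem[Owen(2013)]{owe13}
Owen, A. B. (2013). Variance components and generalized Sobol' indices. \emph{SIAM/ASA J. Uncertain. Quantif.} 1, 19--41.

\bibitem[Sarazin et~al.(2023)]{sar23}
Sarazin, G., Marrel, A., Da Veiga, S. and Chabridon, V. (2023). New insights into the feature maps of Sobolev kernels: application in global sensitivity analysis. HAL preprint.

\bibitem[Sejdinovic et~al.(2013)]{sej13}
Sejdinovic, D., Gretton, A. and Bergsma, W. (2013). A kernel test for three-variable interactions. In \emph{Advances in Neural Information Processing Systems} 26, 1124--1132.

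\bibitem[Sobol'(1993)]{sob93}
Sobol', I. M. (1993). Sensitivity estimates for nonlinear mathematical models. \emph{Math. Modeling Comput. Experiment} 1, 407--414.

\bibitem[Wahba et~al.(1995)]{wah95}
Wahba, G., Wang, Y., Gu, C., Klein, R. and Klein, B. (1995). Smoothing spline ANOVA for exponential families, with application to the Wisconsin Epidemiological Study of Diabetic Retinopathy. \emph{Ann. Statist.} 23, 1865--1895.

\bibitem[Zhong et~al.(2026)]{zho26}
Zhong, S., Fu, J. and Wei, P. (2026). Hybrid uncertainty sensitivity analysis based on the HSIC for high-dimensional responses with aleatory--epistemic separation. arXiv:2606.14053.

\end{thebibliography}

\end{document}
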